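# Bessenrodt–Stanley Laurent positivity by deleting the bottom row

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill a Young diagram so that each maximal square has a prescribed determinant. Di Francesco proved, using the solution of the octahedron recurrence, that the entries are Laurent polynomials in these determinants with non-negative integer coefficients. We give a half-page proof using only elementary column operations. One induction on the number of rows gives existence, uniqueness and positivity together.

## 1. The theorem

Young diagrams are drawn in matrix coordinates, with the longest row on top. For a box $z$ of a Young diagram $D$, let $S_z$ be the largest square of boxes in $D$ with top-left corner $z$. Its bottom-right corner $(u,v)$ is the last box of $D$ on the diagonal through $z$, so $(u+1,v+1)\notin D$. For an array $p$ on $D$, write $p[S]$ for the matrix of its entries in $S$.

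Let $\theta_z$, $z\in D$, be invertible elements of a commutative ring $R$. Call an element of $R$ **positive in $\theta$** if it is a nonempty finite sum of monomials $\prod_z\theta_z^{e_z}$ with $e_z\in\mathbb Z$, repetitions allowed.

**Theorem 1.** *For every Young diagram $D$, the system*

$$
\det p[S_z]=\theta_z\qquad(z\in D)\tag{1}
$$

*has exactly one solution $p\colon D\to R$. Every entry of this solution is positive in $\theta$.*

Di Francesco [5] starts from a partition $\lambda=(\lambda_1,\dots,\lambda_N)$ and defines $p_{a,b}(\theta)$ by (1) on the diagram

$$
D=\lambda^*=(\lambda_1+1,\ \lambda_1+1,\ \lambda_2+1,\ \dots,\ \lambda_N+1).
$$

His main theorem [5, Theorem 2.2] says that each $p_{a,b}(\theta)$ is a Laurent polynomial with non-negative integer coefficients. This is Theorem 1 for $R=\mathbb Z[\theta_z^{\pm1}:z\in\lambda^*]$. Substituting arbitrary nonzero values from a field into these Laurent polynomials gives a solution of (1), and by Theorem 1 it is the only one.

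## 2. Previous proofs and what is new

Berlekamp posed the problem with all $\theta_z=1$, and Carlitz, Roselle and Scoville [3] interpreted the entries as lattice path counts. Bessenrodt and Stanley [2] refined these counts to multivariate polynomials and evaluated their determinants, by inductions using row and column operations. Miller and Stanton [9, §5] shortened that evaluation with a triangular factorization. These two papers start from the combinatorial formula for the entries and treat special values of $\theta$.

For general $\theta$, I know of two approaches.

* **The octahedron recurrence.** Di Francesco [5] identifies (1) with initial data for this recurrence on a stepped surface. He then applies the general solution from [6], which rests on a flat $GL_2$ connection.

* **Planar networks.** When $D$ is a square, a half-turn makes the determinants in (1) the initial minors of a matrix. Theorem 1 for this case is in Fomin and Zelevinsky [7, Lemmas 1, 6, 7 and the paragraph after Conjecture 19]. See [10, §4] for a recent detailed account, and Talaska [11] and Bergeron and Reutenauer [1] for related results on other shapes.

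The network method is the simpler of the two. It has four steps:

1. Construct a weighted network whose path sums are the candidate entries.
2. Evaluate the prescribed determinants as monomials in the weights, by Lindström's lemma or a triangular factorization.
3. Invert this monomial map.
4. Prove uniqueness separately, to identify the candidate with the solution.

**What is new here is the proof.** It replaces these four steps with one linear substitution, which turns (1) into the same system on a diagram with one row fewer. No candidate solution is needed. The only facts used about determinants are invariance under column operations and expansion along a row.

The operation itself, subtracting from each column a multiple of its neighbour, is classical. For rectangular matrices it is Whitney's reduction [12], or Neville elimination, whose relation to initial minors is well known from Gasca and Peña [8]. The observation here is that one such sweep, stopped at the end of the bottom row, respects all the maximal squares of an arbitrary Young diagram. To my knowledge, Di Francesco's theorem has not been proved this way before.

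Section 3 contains the whole proof. Section 4 recovers several companion results of [5] from the same substitution and is not needed for Theorem 1.

## 3. Proof of Theorem 1

We use induction on the number of rows, the empty diagram being trivial. Let the bottom row of $D$ be row $r$, with $s$ boxes, and let $D'$ be $D$ without this row. Every row of $D$ has at least $s$ boxes.

The equations (1) for the bottom row say that $p_{r,j}=t_j$, where $t_j:=\theta_{r,j}$. Fix these entries and put

$$
q_{i,j}=\begin{cases}p_{i,j}-\dfrac{t_j}{t_{j+1}}\,p_{i,j+1}&\text{if } j<s,\\[2mm] p_{i,j}&\text{if } j\ge s.\end{cases}\tag{2}
$$

In each row of $D'$ this is a unitriangular, hence invertible, change of unknowns.

Take $z\in D'$. Let $(u,v)$ be the bottom-right corner of $S_z$, and let $S'_z$ be the largest square in $D'$ with top-left corner $z$. Working from left to right, apply the column operations (2) to all columns of $p[S_z]$ except the last. This replaces $p$ by $q$ in those columns and preserves the determinant. There are two cases.

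* **$u<r$.** Then $S'_z=S_z$. Row $u+1$ has at least $s$ boxes but does not contain $(u+1,v+1)$, so $v\ge s$. Thus $p=q$ in the last column already, and
$$\det p[S_z]=\det q[S'_z].$$

* **$u=r$.** Then $S'_z$ is $S_z$ without its last row and column. The last row has become $(0,\dots,0,t_v)$, so
$$\det p[S_z]=t_v\det q[S'_z].$$

Put $\theta'_z=\theta_z$ in the first case and $\theta'_z=\theta_z/t_v$ in the second. Then $p$ solves (1) for $(D,\theta)$ if and only if the restriction of $q$ to $D'$ solves (1) for $(D',\theta')$.

By induction the latter system has exactly one solution, so the former does too. Also by induction, the entries of $q$ on $D'$ are positive in $\theta'$, hence in $\theta$. Finally, in each row of $D'$ we have $p_{i,j}=q_{i,j}$ for $j\ge s$, and

$$
p_{i,j}=q_{i,j}+\frac{t_j}{t_{j+1}}\,p_{i,j+1}\qquad(j=s-1,\dots,1).
$$

So every entry of $p$ is positive in $\theta$. ∎

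**Example.** For $\lambda=(2,1)$, with the letters of [5, Example 2.3], deleting rows transforms the parameters as follows:

$$
\begin{matrix}a&b&c\\ d&e&f\\ g&h&\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}a&b&c\\ d/h&e&f\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}a/e&b/f&c\end{matrix}
$$

The one-row array is its own solution. Restoring the second row turns the top row into

$$
\left(\frac ae+\frac{d}{eh}\cdot\frac{b+ce}{f},\quad \frac{b+ce}{f},\quad c\right).
$$

Restoring the third row adds $g/h$ times the second entry to the first. This gives $p_{1,1}=\frac ae+\frac{(d+eg)(b+ce)}{efh}$, as in [5].

## 4. Consequences of the same substitution

Keep the notation of Section 3. Solving (2) for $p$ gives, in every row of $D$,

$$
p_{i,j}=\sum_{k=j}^{s}\frac{t_j}{t_k}\,q_{i,k}\qquad(j\le s).\tag{3}
$$

The bottom row of $q$ is $(0,\dots,0,t_s)$.

### 4.1. An explicit formula

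Set $\theta_{i,j}=1$ outside $D$, and put $d_{i,j}=\theta_{i,j}/\theta_{i+1,j+1}$.

**Corollary 2.** *Let $(a,b)\in D$, and let $h$ be the length of column $b$. Then*

$$
p_{a,b}=d_{h,b}\sum\ \prod_{i=a}^{h-1}\frac{d_{i,j_i}}{d_{i+1,j_i}},\tag{4}
$$

*where the sum is over all sequences $j_a\ge\dots\ge j_{h-1}\ge b$ with $(i+1,j_i)\in D$ for each $i$. For $a=h$ the sum is $1$.*

*Proof.* Passing from $\theta$ to $\theta'$ divides the diagonal ending at $(r,v)$ by its last value $t_v$, for each $v\le s$. It leaves the other diagonals alone. Hence $(D',\theta')$ has the same ratios $d_{i,j}$ on $D'$ as $(D,\theta)$.

Now use induction on $r$. If $a=r$, formula (4) says $p_{r,b}=t_b$. If $b>s$, then $p_{a,b}=q_{a,b}$, and (4) is the same for $D$ and $D'$.

Otherwise $a<r=h$, and we apply (3) to $p_{a,b}$. For $k\le s$ we have $t_k=d_{r,k}$, and column $k$ of $D'$ has length $r-1$. Inserting the inductive formula for $q_{a,k}$ and setting $j_{r-1}=k$ gives (4). ∎

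Let $D=\lambda^*$, and write $\lambda_{a,b}=\{(i,j)\in\lambda:i\ge a,\ j\ge b\}$. All boxes of $\lambda_{a,b}$ lie above row $h$. The condition $(i+1,j_i)\in D$ reads $j_i\le\lambda_i+1$. So the sequences in (4) correspond bijectively to the subdiagrams

$$
\mu=\{(i,j):a\le i<h,\ b\le j<j_i\}\subseteq\lambda_{a,b}.
$$

Thus (4) is a sum over the lattice paths bounding these subdiagrams, as in [5, Theorem 4.2]. Path weights of this alternating form also occur in Casteels's model of quantum matrices [4].

### 4.2. The Bessenrodt–Stanley specialization

Attach an indeterminate $x_{i,j}$ to each box of $\lambda$, and work in $R=\mathbb Z[x_{i,j}^{\pm1}]$. Put $A_{a,b}=\prod_{(i,j)\in\lambda_{a,b}}x_{i,j}$, which is $1$ when $(a,b)\notin\lambda$.

**Corollary 3** ([5, Theorem 2.4]). *If $D=\lambda^*$ and $\theta_{a,b}=\prod_{k\ge0}A_{a+k,b+k}$, then*

$$
p_{a,b}=\sum_{\mu\subseteq\lambda_{a,b}}\ \prod_{(i,j)\in\lambda_{a,b}\setminus\mu}x_{i,j}.
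$$

*Proof.* Here $d_{i,j}=A_{i,j}$. In (4) we therefore have $d_{h,b}=1$ and

$$
\frac{d_{i,j_i}}{d_{i+1,j_i}}=\prod_{j=j_i}^{\lambda_i}x_{i,j}.
$$

This is the product of the variables in row $i$ of $\lambda_{a,b}\setminus\mu$. ∎

Since $p$ satisfies (1), this also reproves the determinant evaluation of [2].

### 4.3. All minors inside the diagram

**Corollary 4.** *If $|I|=|J|$ and $I\times J\subseteq D$, then $\det p[I\times J]$ is positive in $\theta$.*

*Proof.* We use induction on $r$, with the empty minor equal to $1$. Let $j_1<\dots<j_m$ be the elements of $J$ that are at most $s$, and put $j_{m+1}=s+1$.

For $l=1,\dots,m-1$ in turn, subtract $t_{j_l}/t_{j_{l+1}}$ times column $j_{l+1}$ from column $j_l$. By (3), for every $l\le m$ the entry in row $i$ and column $j_l$ is now

$$
\sum_{j_l\le k<j_{l+1}}\frac{t_{j_l}}{t_k}\,q_{i,k}.
$$

In the remaining columns $p=q$. Multilinearity gives

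$$
\det p[I\times J]=\sum_K\Bigl(\prod_{l=1}^m\frac{t_{j_l}}{t_{k_l}}\Bigr)\det q[I\times K],
$$

where $K$ runs over the sets obtained from $J$ by replacing each $j_l$ with some $k_l$ satisfying $j_l\le k_l<j_{l+1}$. The columns keep their order, so no signs occur. Also $I\times K\subseteq D$, because each $k_l\le s$.

If $r\notin I$, every minor on the right lies in $D'$ and is positive by induction.

If $r\in I$, then $J\subseteq\{1,\dots,s\}$, and we expand each minor along row $r$. It vanishes when $k_m<s$. When $k_m=s$, which happens for at least one $K$, it is $t_s$ times a minor in $D'$, and so is positive. ∎

The "pyramid polynomials" of [5, §5] are among the minors

$$
T^m_{a,b}=\det\,(p_{a+i,b+j})_{0\le i,j<m},\qquad 0\le m\le n_{a,b},
$$

where $n_{a,b}$ is the side length of $S_{(a,b)}$. They are therefore positive in $\theta$. Under the specialization of Corollary 3 they are determinants of polynomials in $x$, so they are polynomials with non-negative integer coefficients.

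### 4.4. The octahedron recurrence

The link with the octahedron recurrence [5, Theorem 4.1] now follows. The classical Desnanot–Jacobi identity states that, for $1\le m<n_{a,b}$,

$$
T^m_{a,b}\,T^m_{a+1,b+1}=T^{m+1}_{a,b}\,T^{m-1}_{a+1,b+1}+T^m_{a+1,b}\,T^m_{a,b+1}.\tag{5}
$$

In the coordinates $(i,j,k)=(m,\ \lambda_1+a-b,\ \lambda_1+3-a-b-m)$, this is the recurrence of [5]. The boundary values are $T^0_{a,b}=1$ and $T^{n_{a,b}}_{a,b}=\theta_{a,b}$.

For indeterminate $\theta$, and for the specialization of Corollary 3, every $T^m_{a,b}$ is nonzero by Corollary 4. Hence (5) determines them from the boundary values, by descending induction on $a+b$ and then on $m$.

For other nonzero parameters the recurrence can break down. Take $D=(3,3,3)$ with $\theta_{2,2}=-1$ and all other parameters equal to $1$. Then $p_{2,2}=0$, so (5) does not determine $p_{1,1}$. The proof in Section 3 covers this case directly, since it divides only by monomials in $\theta$.
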